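\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,url,hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of the mimicking theorem\\ for discontinuous semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Bentata and Cont: an It\^o semimartingale with jumps has the same marginals as a Markov process whose coefficients are conditional expectations of its local characteristics. The Markov process is selected from a compact set of laws which contains the law of the semimartingale itself. The proof uses no forward equation, no time discretization and no well-posedness result. It only requires bounded local characteristics, so the continuity and non-degeneracy hypotheses of the original theorem can be dropped.
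\end{abstract}
MSC Classification Numbers: 60J76, 60J25, 60H10
\tableofcontents

\section{Introduction}

Many quantities attached to a process $\xi$, such as prices of European options, depend only on its one-dimensional distributions. To compute them one may replace $\xi$ by a \emph{Markovian projection}, that is, a Markov process $X$ with
\[
X_t\overset{d}{=}\xi_t,\qquad 0\le t\le T.
\]
For continuous It\^o processes, Gy\"ongy \cite{G} matched the marginals with a solution of a stochastic differential equation. Bentata and Cont \cite[Theorem 2]{BC} treated jumps and obtained a true Markov process, assuming boundedness, continuity and non-degeneracy.

The existing proofs of their theorem have two substantial parts. The first produces a solution of a martingale problem with the right marginals. In \cite{BC} this goes through the Hille--Yosida theorem and uniqueness for the forward equation. Larsson and Long deduce it in \cite{LL1} from the superposition principle of \cite{RXZ}, and in \cite{LL2} from an extension of the discretization scheme of Brunick and Shreve \cite{BS}. The second part, which gives the Markov property, is an analytic well-posedness theorem \cite{S,MP}. K\"opfer and R\"uschendorf \cite{KR} work instead with fundamental solutions for pseudo-differential operators.

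We replace both parts by one compactness argument. It\^o's formula shows that the law of $\xi$ satisfies a simple inequality, \eqref{key} below. The laws which satisfy it and have the marginals of $\xi$ form a compact set, stable under concatenation. Such a set always contains a Markov law, and for a Markov law the inequality implies the martingale problem. Apart from standard martingale theory and stochastic calculus, we need only Zorn's lemma and Baire's theorem.

Concatenation with fixed marginals is the basic operation of Kellerer \cite{K}, Brunick and Shreve \cite{BS} and Boubel and Juillet \cite{BJ}. Selecting a Markov process from a compact stable family goes back to Krylov \cite{Kr}, whose method does not prescribe the marginals. The results closest to our selection theorem are those of \cite{K,BJ} and of Pitcho \cite{P}. They assume that transition kernels are Lipschitz, monotone or equicontinuous, so that the Markov property passes to limits; we make no such assumption. The use of a minimal closed set for a separately continuous product is borrowed from Ellis \cite{E}, and the category argument is in the spirit of Namioka \cite{N}.

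Section \ref{sec:concat} introduces the space of laws, Section \ref{sec:select} proves the selection theorem and Section \ref{sec:proj} proves the mimicking theorem. Section \ref{sec:example}, which is not needed for the proof, shows that the hypotheses of \cite{BC} do not always make the martingale problem well-posed. Avoiding well-posedness is therefore necessary to cover every case of their theorem.

\section{A mimicking theorem without well-posedness}

On a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, let $\xi$ be the $\R^d$-valued It\^o semimartingale
\[
\xi_t=\xi_0+\int_0^t\beta_s\,ds+\int_0^t\delta_s\,dW_s
+\int_0^t\!\!\int_{\|y\|\le1}y\,\tilde M(ds\,dy)+\int_0^t\!\!\int_{\|y\|>1}y\,M(ds\,dy),
\]
for $t\in[0,T]$. Here $W$ is a Brownian motion, $\beta$ and $\delta$ are progressively measurable, $M$ is an integer-valued random measure with compensator $m(t,dy)\,dt$, and $\tilde M$ is the compensated measure. Write $p_t$ for the law of $\xi_t$. As the compensator has no atoms in time, $\xi_t=\xi_{t-}$ a.s.\ for each $t$.

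\subsection{Concatenation of laws with given marginals}\label{sec:concat}

Let $E=\R^d\cup\{\infty\}$ be the one-point compactification of $\R^d$. Let $\cD$ be the space of smooth compactly supported functions on $\R^d$, extended by $0$ at $\infty$, and let $\T$ be the set of rational multiples of $T$ in $[0,T]$. We denote by $X$ the canonical process on $D([0,T],E)$ and put
\[
\cB_{s,t}=\sigma(X_v:s\le v\le t),\qquad \cB_t=\cB_{0,t}.
\]
A \emph{law} is a probability measure on $\cB_T$. It is \emph{Markov} if, for every $t$, the $\sigma$-fields $\cB_t$ and $\cB_{t,T}$ are conditionally independent given $X_t$. A \emph{cylinder function} is a variable $F=\varphi(X_{t_1},\dots,X_{t_k})$ with $\varphi\in C(E^k)$. Laws carry the weakest topology making all the maps $P\mapsto\E_P[F]$ continuous.

Fix constants $(C_f)_{f\in\cD}$. Let $\cM$ be the set of laws $P$ under which $X_t$ has distribution $p_t$ for every $t$ and
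\begin{equation}\label{lip}
\big|\E_P[f(X_t)-f(X_s)\mid\cB_s]\big|\le C_f(t-s),\qquad f\in\cD,\ s\le t.
\end{equation}

\begin{lemma}\label{lem}
\begin{enumerate}
\item[(a)] A cylinder function depends continuously in $L^2(P)$ on its times $t_1,\dots,t_k$, uniformly in $P\in\cM$.
\item[(b)] If $F$ is a cylinder function and $g$ is bounded and Borel, then $P\mapsto\E_P[Fg(X_u)]$ is continuous on $\cM$.
\item[(c)] $\cM$ is compact and metrizable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying \eqref{lip} to $f^2$ and $f$ gives
\[
\E_P|f(X_t)-f(X_s)|^2\le(C_{f^2}+2\|f\|_\infty C_f)\,|t-s|.
\]
The general case follows by the Stone--Weierstrass theorem.

(b) Replacing $g$ by $f\in\cD$ changes the expectation by at most $\|F\|_\infty\|g-f\|_{L^1(p_u)}$, whatever $P\in\cM$.

(c) By (a), countably many cylinder functions with times in $\T$ define the topology of $\cM$, which is thus metrizable. Any sequence in $\cM$ has a subsequence along which their expectations converge. By (a) again, all finite-dimensional distributions then converge, and Kolmogorov's theorem gives a limit process $Y$. It has marginals $p_t$ and is continuous in probability. It satisfies \eqref{lip}, because \eqref{lip} is equivalent to
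\[
\big|\E_P[F(f(X_t)-f(X_s))]\big|\le C_f(t-s)\,\E_P|F|
\]
for cylinder functions $F$ with times in $[0,s]$. Thus $f(Y_t)+C_ft$ is a submartingale, and a.s.\ has one-sided limits along $\T$. Using countably many $f$ which separate the points of $E$, we obtain a modification of $Y$ with paths in $D([0,T],E)$. Its law is the required limit.
\end{proof}

For $P,Q\in\cM$ and $r\in[0,T]$, the \emph{concatenation} $R=P\otimes_rQ$ follows $P$ up to time $r$ and continues according to the conditional law of $(X_t)_{t\ge r}$ given $X_r$ under $Q$. So $R=P$ on $\cB_r$, $R=Q$ on $\cB_{r,T}$, and these two $\sigma$-fields are conditionally independent given $X_r$. Consequently, for bounded $\cB_{r,T}$-measurable $G$,
\begin{equation}\label{cat}
\E_R[G\mid\cB_t]=\E_R[G\mid\cB_{r,t}]=\E_Q[G\mid\cB_{r,t}],\qquad t\ge r.
\end{equation}
Hence $R$ satisfies \eqref{lip} when $t\le r$ or $s\ge r$, and by addition in general. So $R\in\cM$. If $F$ and $G$ are cylinder functions with times in $[0,r]$ and $[r,T]$ respectively, then
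\[
\E_R[FG]=\E_P\big[F\,\E_Q[G\mid X_r]\big]=\E_Q\big[\E_P[F\mid X_r]\,G\big].
\]
By Lemma \ref{lem}(b) and the Stone--Weierstrass theorem, $P\otimes_rQ$ is therefore \emph{separately continuous} in $P$ and $Q$.

We call $\cS\subset\cM$ \emph{stable} if $P\otimes_rQ\in\cS$ for all $P,Q\in\cS$ and all $r$.

\subsection{A selection result for Markov laws}\label{sec:select}

\begin{theorem}[Markov selection with given marginals]\label{select}
Every nonempty closed stable set $\cS\subset\cM$ contains a Markov law.
\end{theorem}

\begin{proof}
By compactness and Zorn's lemma we may assume that $\cS$ is minimal among nonempty closed stable sets. Given $u\in[0,T]$ and a bounded Borel function $g:E\to\R^k$, with $k$ arbitrary, put for $t\le u$
\[
\phi_t(P)=\big\|\E_P[g(X_u)\mid X_t]\big\|_{L^2(P)}^2,\qquad
\psi_t(P)=\big\|\E_P[g(X_u)\mid\cB_t]\big\|_{L^2(P)}^2 .
\]
Then $\phi_t\le\psi_t\le\int\|g\|^2dp_u$, and $\phi_t=\psi_t$ exactly when the two conditional expectations agree. Since
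\[
\phi_t(P)=\sup_{f\in\cD^k}\E_P\big[2f(X_t)\cdot g(X_u)-\|f(X_t)\|^2\big],
\]
Lemma \ref{lem} shows that $\phi$ is lower semicontinuous in $(t,P)$. For $\epsilon>0$ let
\[
\cG(u,g,\epsilon)=\{P\in\cS:\ \psi_t(P)-\phi_t(P)\le\epsilon\ \text{ for all }t\le u\}.
\]
We show that these sets are dense in $\cS$, and then apply Baire's theorem.

\begin{enumerate}
\item \emph{Gluing.} Let $P,Q\in\cS$ and $r\le u$, and write $\E_Q[g(X_u)\mid X_r]=h(X_r)$ with $h$ bounded. We claim that
\begin{equation}\label{glue}
\left.\begin{array}{l}
P\in\cG(r,h,\epsilon)\\
\psi_t(Q)-\phi_t(Q)\le\epsilon\ \text{ for }r<t\le u
\end{array}\right\}
\ \Longrightarrow\ P\otimes_rQ\in\cG(u,g,\epsilon).
\end{equation}
Put $R=P\otimes_rQ$. By \eqref{cat}, $\E_R[g(X_u)\mid\cB_r]=h(X_r)$. So for $t\le r$, the values of $\phi_t$ and $\psi_t$ for $(R,u,g)$ are those for $(P,r,h)$. For $t>r$ we have $\phi_t(R)=\phi_t(Q)$, and $\psi_t(R)\le\psi_t(Q)$ by \eqref{cat}.

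\item \emph{$\cG(u,g,\epsilon)$ is nonempty.} Fix $\epsilon$. We prove this for all $(u,g)$ with $\int\|g\|^2dp_u\le N\epsilon$, by induction on $N$. For $N=1$ every law in $\cS$ qualifies. Suppose that $\int\|g\|^2dp_u\le(N+1)\epsilon$ and take any $Q\in\cS$. The set $J=\{t\le u:\phi_t(Q)\le N\epsilon\}$ is closed, and $\psi_t(Q)-\phi_t(Q)\le\epsilon$ outside it. If $J$ is empty, $Q$ qualifies. Otherwise let $r=\max J$ and take $h$ as in Step 1. Then $\int\|h\|^2dp_r=\phi_r(Q)\le N\epsilon$, so there exists $P\in\cG(r,h,\epsilon)$, and \eqref{glue} applies.

\item \emph{$\cG(u,g,\epsilon)$ is dense.} Let $\cS_u=\bigcap_{g,\epsilon}\overline{\cG(u,g,\epsilon)}$. This set is nonempty by Step 2 and compactness, since
\[
\cG\big(u,(g,g'),\epsilon\wedge\epsilon'\big)\subset\cG(u,g,\epsilon)\cap\cG(u,g',\epsilon').
\]
We claim that
\begin{align}
u\le r,\quad P\in\cS_u,\quad Q\in\cS\phantom{_u}\quad&\Longrightarrow\quad P\otimes_rQ\in\cS_u,\label{st1}\\
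r\le u,\quad P\in\cS_r,\quad Q\in\cS_u\quad&\Longrightarrow\quad P\otimes_rQ\in\cS_u.\label{st2}
\end{align}
Membership in $\cG(u,g,\epsilon)$ depends only on the restriction of a law in $\cS$ to $\cB_u$, so \eqref{st1} follows from continuity in $P$. For \eqref{st2}, fix $g,\epsilon$ and $Q'\in\cG(u,g,\epsilon)$, and write $\E_{Q'}[g(X_u)\mid X_r]=h(X_r)$. By \eqref{glue}, $P'\otimes_rQ'\in\cG(u,g,\epsilon)$ for every $P'\in\cG(r,h,\epsilon)$. Let first $P'\to P$, with $Q'$ fixed, and then $Q'\to Q$. Separate continuity gives $P\otimes_rQ\in\overline{\cG(u,g,\epsilon)}$, which proves \eqref{st2}.

Now let $u_1<\dots<u_{j+1}$. If $P\in\cS_{u_1}\cap\dots\cap\cS_{u_j}$ and $Q\in\cS_{u_{j+1}}$, then $P\otimes_{u_j}Q$ lies in all $j+1$ sets, by \eqref{st1} and \eqref{st2}. By induction and compactness, the closed set $\bigcap_u\cS_u$ is nonempty. It is stable by \eqref{st1} and \eqref{st2}, so it equals $\cS$ by minimality.

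\item \emph{Conclusion.} Take $s\le u$ in $\T$, $g\in\cD$, $\epsilon>0$, and a cylinder function $F$ with times in $\T\cap[0,s]$. The set
\[
\Big\{P\in\cS:\ \min_{s\le t\le u}\phi_t(P)>\E_P[2Fg(X_u)-F^2]-\epsilon\Big\}
\]
is open in $\cS$, because the minimum is lower semicontinuous in $P$. It contains the dense set $\cG(u,g,\epsilon/2)$, because $\E_P[2Fg(X_u)-F^2]\le\psi_t(P)$ for $t\ge s$. By Baire's theorem some $Q$ belongs to all these sets as $s,u$ range over $\T$ and $g,F,\epsilon$ over countable dense families.

Let $t\le u$ be arbitrary. By Lemma \ref{lem}(a), cylinder functions with times in $\T\cap[0,t]$ are dense in $L^2(\cB_t,Q)$. Taking the supremum over them gives $\phi_t(Q)\ge\psi_t(Q)$, that is,
\[
\E_Q[g(X_u)\mid\cB_t]=\E_Q[g(X_u)\mid X_t].
\]
By approximation in $L^2(Q)$, this extends to all $u\in[t,T]$ and all bounded Borel $g$. Hence $Q$ is Markov.\qedhere
\end{enumerate}
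\end{proof}

\subsection{The Markovian projection}\label{sec:proj}

Let $b(t,x)$ be a vector, $a(t,x)$ a nonnegative symmetric matrix and $n(t,dy,x)$ a L\'evy measure, all Borel in $(t,x)\in[0,T]\times\R^d$. Set
\begin{equation}\label{op}
\begin{split}
\cL_tf(x)={}&b(t,x)\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big[a(t,x)\nabla^2f(x)\big]\\
&+\int\big[f(x+y)-f(x)-1_{\{\|y\|\le1\}}\,y\cdot\nabla f(x)\big]\,n(t,dy,x),
\end{split}
\end{equation}
and $\cL_tf(\infty)=0$. As in \cite{BC}, the generator is understood through the martingale problem: $X$ \emph{has generator} $\cL$ if
\[
M^f_t=f(X_t)-\int_0^t\cL_vf(X_v)\,dv
\]
is a martingale for every $f\in\cD$.

\begin{assumption}[Bounded characteristics]\label{bdd}
There is a constant $K$ such that, for every $t\in[0,T]$,
\[
\|\beta_t\|+\|\delta_t\delta_t^\top\|+\int(1\wedge\|y\|^2)\,m(t,dy)\le K\quad\text{a.s.}
\]
\end{assumption}

This is Assumptions 4 and 5(i) of \cite{BC}. Their other hypotheses will not be used.

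\begin{theorem}[Markovian projection]\label{main}
Let Assumption \ref{bdd} hold. Suppose that for every $t\in[0,T]$ and every Borel set $\Gamma\subset\R^d\setminus\{0\}$, almost surely,
\begin{equation}\label{proj}
\begin{gathered}
b(t,\xi_{t-})=\E[\beta_t\mid\xi_{t-}],\qquad a(t,\xi_{t-})=\E[\delta_t\delta_t^\top\mid\xi_{t-}],\\
n(t,\Gamma,\xi_{t-})=\E[m(t,\Gamma)\mid\xi_{t-}].
\end{gathered}
\end{equation}
Then there is a law $Q$ on $D([0,T],\R^d)$ under which $X$ is a Markov process with generator $\cL$ and $X_t\overset d=\xi_t$ for all $t\in[0,T]$. For any Borel matrix function $\Sigma$ with $\Sigma\Sigma^\top=a$, this process is a weak solution of
\begin{equation}\label{sde}
\begin{split}
X_t=X_0&+\int_0^tb(s,X_s)\,ds+\int_0^t\Sigma(s,X_s)\,dB_s\\
&+\int_0^t\!\!\int_{\|y\|\le1}y\,\tilde N(ds\,dy)+\int_0^t\!\!\int_{\|y\|>1}y\,N(ds\,dy),
\end{split}
\end{equation}
where $B$ is a Brownian motion, $N$ is an integer-valued random measure with compensator $n(t,dy,X_{t-})\,dt$, and $\tilde N$ is the compensated measure.
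\end{theorem}

\begin{proof}
By Jensen's inequality, $\|b\|+\|a\|+\int(1\wedge\|y\|^2)\,n(dy)\le K$ holds $p_t$-a.e.\ for each $t$. We set $(b,a,n)=0$ where this bound fails. By Fubini's theorem, this affects neither $M^f$ nor \eqref{sde} for a process with marginals $p_t$.

Let $A_tf$ be the expression \eqref{op} at $x=\xi_t$, with $(\beta_t,\delta_t\delta_t^\top,m(t,\cdot))$ in place of $(b,a,n)$. By Taylor's formula, $\cL_tf$ and $A_tf$ are bounded by a constant $C_f$ depending only on $d$, $K$ and $\|f\|_{C^2}$. We use these constants to define $\cM$. From \eqref{proj}, with a monotone class argument for the jump term,
\begin{equation}\label{centered}
\E[A_tf\mid\xi_t]=\cL_tf(\xi_t).
\end{equation}
Let $\cS$ be the set of $P\in\cM$ such that
\begin{equation}\label{key}
\big|\E_P[F\,(M^f_t-M^f_s)]\big|\le2C_f\int_s^t\E_P|F-g(X_v)|\,dv
\end{equation}
for all $f,g\in\cD$, all $s\le t$ and all bounded $\cB_s$-measurable $F$.

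\begin{enumerate}
\item \emph{$\cS$ contains the law of $\xi$.} By It\^o's formula, $f(\xi_t)-\int_0^tA_vf\,dv$ is a bounded local martingale, hence a martingale. This gives \eqref{lip}. Put $D_v=A_vf-\cL_vf(\xi_v)$, so that $|D_v|\le2C_f$. Evaluating $F$ and $M^f$ along $\xi$ and using \eqref{centered}, we get
\[
\E[F(M^f_t-M^f_s)]=\int_s^t\E[FD_v]\,dv=\int_s^t\E\big[(F-g(\xi_v))D_v\big]\,dv,
\]
and \eqref{key} follows.

\item \emph{$\cS$ is closed and stable.} By density in $L^1(P)$, it suffices to require \eqref{key} for cylinder functions $F$. Both sides are then continuous in $P$, by Lemma \ref{lem}(b) and dominated convergence in $v$. So $\cS$ is closed.

Let $R=P\otimes_rQ$ with $P,Q\in\cS$. Inequality \eqref{key} can be added over adjacent intervals, and it holds for $R$ when $t\le r$. So we may assume $s\ge r$. By \eqref{cat}, $\cB_s$ and $\cB_{r,T}$ are conditionally independent given $\cB_{r,s}$ under $R$. Hence $F'=\E_R[F\mid\cB_{r,T}]$ can be taken $\cB_{r,s}$-measurable. We have
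\[
\E_R[F(M^f_t-M^f_s)]=\E_Q[F'(M^f_t-M^f_s)],
\]
and $\E_Q|F'-g(X_v)|\le\E_R|F-g(X_v)|$ for $v\ge s$, by Jensen's inequality. Thus \eqref{key} for $Q$ and $F'$ gives \eqref{key} for $R$ and $F$.

\item \emph{The martingale problem.} By Theorem \ref{select}, $\cS$ contains a Markov law $Q$. Let $F$ be bounded and $\cB_s$-measurable. The function $\theta(t)=\E_Q[FM^f_t]$ is Lipschitz on $[s,T]$, by \eqref{key} with $g=0$. Fix $t\in[s,T)$ and write $\E_Q[F\mid X_t]=k(X_t)$. The Markov property gives
\[
\theta(t+\eta)-\theta(t)=\E_Q\big[k(X_t)(M^f_{t+\eta}-M^f_t)\big],\qquad\eta>0.
\]
By \eqref{key} and the right-continuity of $X$,
\[
\limsup_{\eta\downarrow0}\frac{|\theta(t+\eta)-\theta(t)|}{\eta}\le2C_f\inf_{g\in\cD}\|k-g\|_{L^1(p_t)}=0.
\]
So $\theta$ is constant, and $M^f$ is a martingale.

\item \emph{The paths stay in $\R^d$.} Let $\chi_j(x)=\chi(x/j)$, where $\chi\in\cD$ equals $1$ near $0$. As $j\to\infty$, $\cL_v\chi_j\to0$ boundedly and pointwise. Hence $\int_0^T|\cL_v\chi_j(X_v)|\,dv\to0$ and $M_T^{\chi_j}\to1$ in $L^1(Q)$. By Doob's maximal inequality, $\inf_t\chi_j(X_t)\to1$ in probability. So almost every path is bounded in $\R^d$.

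\item \emph{The stochastic differential equation.} Approximating $f(x)=e^{iz\cdot x}$ by $f\chi_j$ shows that $M^f$ is a martingale for every $z\in\R^d$. Being bounded and right-continuous, it remains one in the usual augmentation of $(\cB_t)$. By \cite[Theorem II.2.42]{JS}, this property is equivalent to $X$ being a semimartingale with local characteristics $(b,a,n)(t,X_{t-})$. Its canonical representation \cite[Theorem II.2.34]{JS} is \eqref{sde}, with $N$ the jump measure of $X$ and with a continuous local martingale of bracket $\int a(s,X_s)\,ds$ in place of the Brownian integral. On an extension of the space, such a local martingale equals $\int\Sigma(s,X_s)\,dB_s$ for some Brownian motion $B$ \cite[Theorem II.7.1$'$]{IW}.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}[The well-posed case]
In \cite{BC}, uniqueness in law for \eqref{sde} is quoted from \cite{MP} as a property of the operator $\cL$ alone. Whenever uniqueness holds, for instance under the conditions of Stroock \cite{S}, the process of Theorem \ref{main} is that unique solution. So the unique solution mimics $\xi$, and all its further properties, such as the strong Markov property, hold for $X$.
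\end{remark}

\begin{remark}[The filtration]
The Markov property in Theorems \ref{select} and \ref{main} holds at every time, relative to the natural filtration $(\cB_t)$. It may fail for $(\cB_{t+})$, as the next section shows. The counterexamples to Markovian mimicking in \cite{PRS} are set in filtrations satisfying the usual conditions.
\end{remark}

\section{An example without uniqueness}\label{sec:example}

Let $d=1$, let $Z$ be the symmetric $\frac14$-stable process with L\'evy measure $|y|^{-5/4}dy$, and consider
\begin{equation}\label{ex}
X_t=Z_t+\int_0^tb(X_s)\,ds,\qquad b(x)=\operatorname{sgn}(x)\min(|x|^{1/2},1).
\end{equation}
Every solution satisfies all the hypotheses of \cite[Theorem 2]{BC}, with the second alternative of their non-degeneracy condition, and the projected equation \eqref{sde} is again \eqref{ex}. The first assertion below is due to Tanaka, Tsuchiya and Watanabe \cite{TTW}.

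\begin{proposition}
Equation \eqref{ex} has two weak solutions with different marginals. It also has a solution $\xi$ such that no weak solution with the marginals of $\xi$ is Markov relative to $(\cB_{t+})$.
\end{proposition}

\begin{proof}
By Khintchine's test \cite[Chapter VIII]{B}, $Z_t=o(t^2)$ a.s.\ as $t\downarrow0$. Choose a random $\tau\in(0,1\wedge T)$ with $|Z_t|\le t^2/64$ on $[0,\tau]$. Since $b$ is continuous and nondecreasing and $|b|\le1$, the iterates
\[
Y^0_t=Z_t+t,\qquad Y^{j+1}_t=Z_t+\int_0^tb(Y^j_s)\,ds
\]
decrease to an adapted solution $Y$. By induction on $j$, $Y_t\ge t^2/16$ on $[0,\tau]$. The process $-Y$ solves \eqref{ex} driven by $-Z$, and has different marginals for small $t$.

Let $\xi=\pm Y$, with an independent fair sign chosen at time $0$. Let $X$ be any weak solution with the marginals of $\xi$, and define $\tau$ as above from its driving process. By Fatou's lemma, with probability at least $1/2$ we have $X_s\ge s^2/16$ for arbitrarily small $s>0$. Take such an $s$ and $t\in[s,\tau]$. If $X_v\ge v^2/64$ on $[s,t)$, then
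\[
X_t\ge\frac{s^2}{16}-\frac{2t^2}{64}+\int_s^t\frac v8\,dv=\frac{t^2}{32}.
\]
By right-continuity, $X_t\ge t^2/64$ on all of $[s,\tau]$. So with probability at least $1/2$, $X_t>0$ for all small $t>0$. The same holds with the opposite sign, so $\cB_{0+}$ is nontrivial. Since $X_0=0$, the Markov property relative to $\cB_{0+}$ would make it trivial.
\end{proof}

Thus the well-posedness statement \cite[Proposition 1]{BC} needs an extra hypothesis in the pure-jump case. Neither uniqueness in law nor the Markov property for $(\cB_{t+})$ follows from the hypotheses of the mimicking theorem. The Markovian projection exists nonetheless, by Theorem \ref{main}.

\end{document}
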